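\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The average height of watermelons by Riemann sums]
{The average height of $2$--watermelons with a wall, by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fulmek's asymptotic formula for the average height of
$2$--watermelons with a wall, with the correct constant term $-3/2$ and with
error $O(n^{-1/2})$. For every finite length, the distribution function of the
height is exactly a Riemann sum of one nonnegative function, and Poisson
summation does the rest. The argument works unchanged for any number of paths.
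It also shows that six of the eight terms in Fulmek's leading constant cancel.
\end{abstract}

\maketitle

\section{Introduction}

Watermelons are configurations in Fisher's model of vicious walkers
\cite{Fisher}. A \emph{$p$--watermelon with a wall} of length $n$ consists of
$p$ lattice paths with steps $(1,1)$ and $(1,-1)$, such that
\begin{itemize}
\item the $i$-th path joins $(0,2i)$ to $(2n,2i)$, for $0\le i<p$,
\item the paths are pairwise vertex--disjoint,
\item all paths stay in the half--plane $y\ge0$.
\end{itemize}
Its \emph{height} is the largest ordinate that it reaches. We write $H(n,p)$ for
the mean height under the uniform distribution.

De Bruijn, Knuth and Rice \cite{BKR} found that
$H(n,1)=\sqrt{\pi n}-\frac32+o(1)$. Prompted by experiments of Bonichon and
Mosbah \cite{BM}, Fulmek \cite{Fulmek} treated the case $p=2$. He expressed the
coefficient of $\sqrt n$, which is $2.57758\ldots$, through eight Laurent
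coefficients of double Dirichlet series. Katori, Izumi and Kobayashi \cite{KIK}
recovered this number from the Brownian limit, and Feierl \cite{Feierl} obtained
the asymptotics of all moments for all $p$. The proofs in
\cite{BKR,Fulmek,Feierl} start from alternating sums of binomial coefficients,
expand these by Stirling's formula, and then apply Mellin inversion. For
$p\ge2$, much of the work consists in tracking leading terms that cancel.

Our aim is a proof in which no such cancellation occurs. We start from the
eigenvalues of the strip, which give a sum of nonnegative terms. A
first--order comparison of these terms with a Gaussian then suffices to prove
\[
H(n,p)=\kappa_p\sqrt n-\frac32+O\bigl(n^{-1/2}\bigr)
\]
for every fixed $p$ (Theorem~\ref{thm:p}). Dirichlet series enter only
afterwards, to write $\kappa_2$ in Fulmek's notation (Theorem~\ref{thm:two}).

One correction is necessary. The 2006 preprint of \cite{Fulmek} prints the
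constant term as $-2$, and with this value the formula is false. The true value
is $-\frac32$, as also stated in \cite{KIK,Feierl}; see the remark at the end of
Section~\ref{sec:asym}. We prove the corrected formula, and our error term is
smaller than the preprint's $O(n^{-1/2+\epsilon})$.

\subsection{Notational conventions}
The number $p\ge1$ is fixed, and implied constants may depend on it. We assume
$n\ge1$ and always put $m:=n+2p-1$. For $x\in\R^p$ let
\[
V(x):=\prod_{i}x_i^2\prod_{i<j}(x_i^2-x_j^2)^2 ,
\]
a homogeneous polynomial of degree $2p^2$. For a function $f$ on $\R^d$, we
write $\int f$ for its integral over $\R^d$, and
\[
R_\delta f:=\delta^d\sum_{k\in\Z^d}f(\delta k)
\]
for its Riemann sum of mesh $\delta>0$.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:exact} writes the distribution function of the height as
a Riemann sum.
\item Section~\ref{sec:asym} derives the asymptotics of the mean and then
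identifies the constant for $p=2$.
\item Appendix~\ref{sec:app} recalls Poisson summation and checks that Fulmek's
Laurent coefficients are well defined.
\end{itemize}

\subsection{Acknowledgement of sources}
The trigonometric count of paths in a strip is classical. Its determinantal
form for several walkers is in Grabiner \cite{Grabiner} and in Krattenthaler,
Guttmann and Viennot \cite{KGV}. The limit law $F$ below was found by Feierl
\cite{Feierl}; see also \cite{KobIK}. Schehr, Majumdar, Comtet and
Randon-Furling \cite{SMCR} derived it by a path integral computation which is
the continuous analogue of our Proposition~\ref{pro:exact}. Feierl observed that
this limit is a Riemann sum divided by an integral, and he also shifted the
height by $2$. Relations between Dirichlet series like those in
Section~\ref{sec:two} are used in \cite{KIK}, and the way we continue Mellin
integrals goes back to Riemann. Our contribution is to use the Riemann sum
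already for finite $n$, to control it by Lemma~\ref{lem:approx}, and to shorten
the constant.

\section{Exact enumeration}\label{sec:exact}

\subsection{$p$--watermelons with a wall and bounded height}
Let $P_n(N)$ be the proportion of $p$--watermelons with a wall of length $n$
whose height is at most $N-2$. Define
\[
w_m(x):=V\Bigl(\sqrt m\tan\frac{x_1}{\sqrt m},\dots,
\sqrt m\tan\frac{x_p}{\sqrt m}\Bigr)\prod_{i}\cos^{2m}\frac{x_i}{\sqrt m}
\]
if all $|x_i|<\frac\pi2\sqrt m$, and $w_m(x):=0$ otherwise. Let
$W_m:=w_m/\int w_m$.

\begin{pro}\label{pro:exact}
For every integer $N\ge1$ we have
\[
P_n(N)=R_{\pi/t}W_m,\qquad\text{where } t=N/\sqrt m .
\]
\end{pro}

\begin{proof}
Let $C_N$ be the number of watermelons counted by $P_n(N)$, and let
$\Theta:=\{\pi k/N:0<k<N\}$. Suppose first that $N\ge2p$. The adjacency matrix
of the path graph on $\{0,\dots,N-2\}$ has the orthonormal eigenvectors
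$y\mapsto\sqrt{2/N}\,\sin((y+1)\theta)$, with eigenvalues $2\cos\theta$, for
$\theta\in\Theta$. Hence there are
\[
a_{ij}=\frac2N\sum_{\theta\in\Theta}(2\cos\theta)^{2n}
\sin((2i+1)\theta)\sin((2j+1)\theta)
\]
paths from $(0,2i)$ to $(2n,2j)$ in the strip $0\le y\le N-2$. Our paths cannot
change their order without meeting, so the Lindstr\"om--Gessel--Viennot lemma
\cite{Lindstrom,GV} gives $C_N=\det(a_{ij})_{0\le i,j<p}$.

Expand this determinant by the Cauchy--Binet formula. Since
$\sin((2i+1)\theta)/\sin\theta$ is a polynomial of degree exactly $i$ in
$\sin^2\theta$, the minors are Vandermonde determinants up to obvious factors,
and we get
\begin{equation}\label{eq:count}
C_N=c\,N^{-p}\sum_{\theta\in\Theta^p}
V(\sin\theta_1,\dots,\sin\theta_p)\prod_i\cos^{2n}\theta_i ,
\end{equation}
where $c>0$ does not depend on $N$. For $N<2p$ both sides of \eqref{eq:count}
vanish: the height is at least $2p-2$, and $\sin^2$ takes fewer than $p$ values
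on $\Theta$.

The summand has period $\pi$ in each $\theta_i$ and vanishes if some $\theta_i$
lies in $\frac\pi2\Z$. So each $\theta_i$ may instead run over the multiples of
$\pi/N$ in $(-\frac\pi2,\frac\pi2)$. There, the identities
\[
\sin^2\alpha=\cos^2\alpha\tan^2\alpha,\qquad
\sin^2\alpha-\sin^2\beta=\cos^2\alpha\cos^2\beta\,(\tan^2\alpha-\tan^2\beta)
\]
turn the summand into
\[
V(\tan\theta_1,\dots,\tan\theta_p)\prod_i\cos^{2m}\theta_i
=m^{-p^2}w_m(\sqrt m\,\theta).
\]
Thus $C_N=c'R_{\pi/t}w_m$ with $c'>0$ independent of $N$. The function $w_m$ is
continuous and has compact support. Letting $N\to\infty$, we see that the total
number of watermelons is $c'\int w_m$, and the claim follows by division.
\end{proof}

\subsection{The average height of $p$--watermelons with a wall}
Summing tail probabilities gives $H(n,p)+2=\sum_{N\ge0}(1-P_n(N))$. The term
$N=0$ equals $1$, so
\begin{equation}\label{eq:mean}
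2H(n,p)+3=\sum_{N\in\Z}\bigl(1-P_n(|N|)\bigr).
\end{equation}
The $3$ on the left is the source of the constant term $-\frac32$.

\section{Asymptotic enumeration}\label{sec:asym}

\subsection{Asymptotics of the average height of $p$--watermelons}
Let $w(x):=V(x)e^{-|x|^2}$ and $W:=w/\int w$, and put
\begin{equation}\label{eq:F}
F(t):=R_{\pi/t}W=\frac1{\int w}\Bigl(\frac\pi t\Bigr)^{2p^2+p}
\sum_{k\in\Z^p}V(k)\,e^{-\pi^2|k|^2/t^2}\qquad(t>0).
\end{equation}

\begin{thm}\label{thm:p}
As $n\to\infty$,
\[
H(n,p)=\kappa_p\sqrt n-\frac32+O\bigl(n^{-1/2}\bigr),
\qquad\text{where }\kappa_p:=\int_0^\infty(1-F(t))\,dt .
\]
\end{thm}

We need one approximation, in one variable. For integers $r\ge0$ let
\[
g_r(x):=x^re^{-x^2},\qquad
u_r(x):=\Bigl(\sqrt m\tan\frac x{\sqrt m}\Bigr)^{r}\cos^{2m}\frac x{\sqrt m},
\]
where $u_r(x):=0$ for $|x|\ge\frac\pi2\sqrt m$. The formula for $u_r$ has zeros
of order $2m-r$ at $\pm\frac\pi2\sqrt m$. So $u_r$ has any prescribed number of
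continuous derivatives on $\R$ once $m$ is large.

\begin{lem}\label{lem:approx}
For fixed $r,j\ge0$ and large $m$, we have uniformly in $x\in\R$
\[
u_r^{(j)}(x)-g_r^{(j)}(x)=O\bigl(m^{-1}e^{-x^2/3}\bigr).
\]
\end{lem}

\begin{proof}
Let $j=0$ and $\theta=x/\sqrt m$. Recall that $\cos\theta\le e^{-\theta^2/2}$
for $|\theta|<\frac\pi2$. If $|\theta|\le1$, Taylor's formula gives
\[
\sqrt m\tan\theta=x\bigl(1+O(x^2/m)\bigr),\qquad
\cos^{2m}\theta=e^{-x^2-\eta}\quad\text{with }0\le\eta=O(x^4/m).
\]
Hence $u_r-g_r=O\bigl(m^{-1}(x^2+x^4)|g_r|\bigr)$. If $1<|\theta|<\frac\pi2$ and
$m\ge r$, then
\[
|u_r(x)|=|\sqrt m\sin\theta|^r\cos^{2m-r}\theta\le|x|^re^{-x^2/2}.
\]
So for all $|\theta|>1$ we have $|u_r-g_r|\le2|x|^re^{-x^2/2}$, and we may
multiply this bound by $x^2/m>1$. This settles $j=0$ for every $r$.

Now observe that
\[
u_r'=r\,u_{r-1}-2u_{r+1}+\frac rm\,u_{r+1},\qquad
g_r'=r\,g_{r-1}-2g_{r+1},
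\]
where the terms with a factor $r$ are absent for $r=0$. Subtract these equations
and differentiate $j$ times. The claim for $j$ and all $r$ implies
$u_{r+1}^{(j)}=O(e^{-x^2/3})$, and hence the claim for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The plan is to replace $P_n(N)$ by $F(N/\sqrt m)$ in \eqref{eq:mean}, and then
to replace the sum by an integral.

\smallskip\noindent\emph{Step 1: from $P_n$ to $F$.}
Expand $V$ into monomials. Then $w_m$ and $w$ are the same linear combination of
products $\prod_iu_{r_i}(x_i)$ and $\prod_ig_{r_i}(x_i)$, respectively. By
Lemma~\ref{lem:approx}, each fixed partial derivative of $w_m-w$ is
$O(m^{-1}e^{-|x|^2/3})$. In particular $\int w_m=\int w+O(m^{-1})$. So the
difference $D:=W_m-W$ satisfies
\begin{equation}\label{eq:D}
\partial^\alpha D(x)=O\bigl(m^{-1}e^{-|x|^2/3}\bigr)\quad(0\le|\alpha|\le2p),
\qquad\int D=0 .
\end{equation}
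We bound $R_\delta D$ in two ways. First, $D$ vanishes on the coordinate
hyperplanes, and monotonicity gives
\[
\delta\sum_{k\in\Z\setminus\{0\}}e^{-(\delta k)^2/3}\le\int_\R e^{-x^2/3}\,dx .
\]
So $R_\delta D=O(m^{-1})$ uniformly in $\delta$. Second, \eqref{eq:D} and the
Poisson estimate \eqref{eq:riemann}, with $d=q=p$, give
$R_\delta D=O(m^{-1}\delta^{2p})$. Take $\delta=\pi\sqrt m/N$. Then
Proposition~\ref{pro:exact} yields
\begin{equation}\label{eq:step1}
\sum_{N\ge1}\bigl|P_n(N)-F(N/\sqrt m)\bigr|
=O\Bigl(\frac1m\sum_{N\ge1}\min\Bigl\{1,\frac m{N^2}\Bigr\}\Bigr)
=O\bigl(m^{-1/2}\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: from the sum to the integral.}
The term $k=0$ in \eqref{eq:F} vanishes. So $F$ and all its derivatives tend to
$0$ faster than any power of $t$ as $t\to0$. By \eqref{eq:poisson} we also have
\[
F(t)-1=\sum_{k\ne0}\widehat W(tk/\pi),
\]
and $\widehat W$ is a Schwartz function. So $F-1$ and all its derivatives decay
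faster than any power of $t$ as $t\to\infty$. Therefore $G(t):=1-F(|t|)$, with
$G(0):=1$, is a Schwartz function on $\R$, and $\int G=2\kappa_p$. Now
\eqref{eq:mean}, \eqref{eq:step1} and \eqref{eq:riemann}, with $d=q=1$, give
\[
2H(n,p)+3=\sqrt m\,R_{1/\sqrt m}\,G+O\bigl(m^{-1/2}\bigr)
=2\kappa_p\sqrt m+O\bigl(m^{-1/2}\bigr).
\]
Since $\sqrt m=\sqrt n+O(n^{-1/2})$, the theorem follows.
\end{proof}

\subsection{Asymptotics of the average height of $2$--watermelons}
\label{sec:two}
For integers $a,b\ge0$ consider
\[
Z(a,b;z):=\sum_{k,l\ge1}\frac{k^{2a}l^{2b}}{(k^2+l^2)^z}\qquad(\Re z>a+b+1).
\]
This function continues meromorphically to $\C$ (see
Appendix~\ref{sec:dirichlet}). As in \cite{Fulmek}, let $c_{a,b}$ be the
constant term of its Laurent series at $z=a+b+\frac12$.

\begin{thm}\label{thm:two}
As $n\to\infty$,
\begin{multline}\label{eq:main}
H(n,2)=\sqrt{\pi n}\,\bigl(-2c_{0,0}+8c_{1,0}-9c_{1,1}-9c_{2,0}+15c_{2,1}\\
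+35c_{2,2}+5c_{3,0}-35c_{3,1}\bigr)-\frac32+O\bigl(n^{-1/2}\bigr).
\end{multline}
Moreover, the expression in parentheses equals $35(c_{2,2}-c_{3,1})$.
\end{thm}

\begin{proof}
We begin with the second assertion. Clearly $Z(a,b;z)=Z(b,a;z)$. Multiplying
numerator and denominator by $k^2+l^2$ shows that
\[
Z(a,b;z)=Z(a+1,b;z+1)+Z(a,b+1;z+1).
\]
Hence $c_{a,b}=c_{b,a}$ and $c_{a,b}=c_{a+1,b}+c_{a,b+1}$, which gives
\[
c_{0,0}=2c_{1,0},\qquad c_{2,0}+c_{1,1}=c_{1,0},\qquad
c_{3,0}+3c_{2,1}=c_{1,0}.
\]
So the six terms other than $35c_{2,2}$ and $-35c_{3,1}$ add up to
$(-4+8-9+5)c_{1,0}=0$.

By Theorem~\ref{thm:p}, it remains to show that
$\kappa_2=35\sqrt\pi\,(c_{2,2}-c_{3,1})$. For $p=2$ we have
\[
V(k,l)=k^6l^2-2k^4l^4+k^2l^6,\qquad
\int w=2\Gamma(\tfrac72)\Gamma(\tfrac32)-2\Gamma(\tfrac52)^2=\frac{3\pi}4,
\]
so \eqref{eq:F} reads
\[
F(t)=\frac{16}{3\pi}\Bigl(\frac\pi t\Bigr)^{10}
\sum_{k,l\ge1}V(k,l)\,e^{-\pi^2(k^2+l^2)/t^2}.
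\]
For $\Re s<0$ we may integrate term by term, by absolute convergence, and obtain
\begin{equation}\label{eq:mellin}
\int_0^\infty t^{s-1}F(t)\,dt=\frac{16}3\,\pi^{s-1}\,
\Gamma\bigl(5-\tfrac s2\bigr)
\Bigl(Z\bigl(3,1;5-\tfrac s2\bigr)-Z\bigl(2,2;5-\tfrac s2\bigr)\Bigr).
\end{equation}
The left side equals
\[
-\frac1s+\int_0^1t^{s-1}F(t)\,dt-\int_1^\infty t^{s-1}(1-F(t))\,dt ,
\]
and both integrals are entire in $s$ by Step 2 above. At $s=1$ this expression
takes the value $-\kappa_2$. Hence the difference of the two $Z$'s in
\eqref{eq:mellin} is regular at $s=1$, where its value is $c_{3,1}-c_{2,2}$.
Since $\Gamma(\frac92)=\frac{105}{16}\sqrt\pi$, we conclude that
$-\kappa_2=35\sqrt\pi\,(c_{3,1}-c_{2,2})$.
\end{proof}

\begin{rem}
The difference between $-\frac32$ and the preprint's $-2$ is accounted for by
one residue. In the notation used there, the expansion of $g(n,0,0)$ lacks the
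term $\zeta(0)Z(0,0;0)=-\frac18$, and $g(n,0,0)$ enters $H(n,2)$ with the
coefficient $-4+O(1/n)$. The preprint's own data point the same way. They give
$H(1000,2)\approx80.09$, while $2.57758\sqrt{1000}\approx81.51$.
\end{rem}

\appendix
\section{Background information}\label{sec:app}

\subsection{Poisson summation}
Let $\widehat f(\xi):=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$. If $f$ is continuous
on $\R^d$ and both $f$ and $\widehat f$ are $O((1+|\cdot|)^{-d-1})$, then
\begin{equation}\label{eq:poisson}
R_\delta f=\sum_{k\in\Z^d}\widehat f(k/\delta)
\end{equation}
for all $\delta>0$; see \cite[Chapter VII, Corollary 2.6]{SW}.

Let $q$ be an integer with $2q>d$. Suppose that $f$ has continuous derivatives
of orders $0,\dots,2q$, all of them $O((1+|x|)^{-d-1})$. Integration by parts
gives $|\widehat f(\xi)|\le(2\pi|\xi|)^{-2q}\int|\Delta^qf|$, where $\Delta$ is
the Laplacian. So \eqref{eq:poisson} applies. Its term $k=0$ is $\int f$, and
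$\sum_{k\ne0}|k|^{-2q}$ converges. Therefore
\begin{equation}\label{eq:riemann}
\Bigl|R_\delta f-\int f\Bigr|\le C_{d,q}\,\delta^{2q}\int|\Delta^qf| ,
\end{equation}
with a constant depending only on $d$ and $q$.

\subsection{The Dirichlet series $Z(a,b;z)$}\label{sec:dirichlet}
The following continuation is known \cite{Fulmek}. We include a proof because
the definition of $c_{a,b}$ depends on it.

\begin{pro}
The function $Z(a,b;z)$ extends meromorphically to $\C$, with at most a simple
pole at $z=a+b+\frac12$.
\end{pro}

\begin{proof}
Put $\phi_a(t):=\sum_{k\ge1}g_{2a}(tk)$, which decays exponentially as
$t\to\infty$. For $\Re s>2$, termwise integration gives
\[
\int_0^\infty t^{s-1}\phi_a(t)\phi_b(t)\,dt
=\tfrac12\,\Gamma\bigl(a+b+\tfrac s2\bigr)\,Z\bigl(a,b;a+b+\tfrac s2\bigr).
\]
We have $R_tg_{2a}=t\,(2\phi_a(t)+g_{2a}(0))$. So \eqref{eq:riemann} shows that
there are constants $\beta_0,\beta_1,\beta_2$ with
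\[
\phi_a(t)\phi_b(t)=\beta_2t^{-2}+\beta_1t^{-1}+\beta_0+O(t^L)\qquad(t\to0)
\]
for every $L$. Subtracting these three terms on $(0,1)$ writes the integral as
$\sum_{j=0}^2\beta_j/(s-j)$ plus an entire function. Since $1/\Gamma$ is entire,
the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} N.~Bonichon and M.~Mosbah, \emph{Watermelon uniform random
generation with applications}, Theoret. Comput. Sci. 307 (2003), 241--256.

\bibitem{BKR} N.~G. de~Bruijn, D.~E. Knuth and S.~O. Rice, \emph{The average
height of planted plane trees}, in: Graph Theory and Computing, Academic Press,
1972, 15--22.

\bibitem{Feierl} T.~Feierl, \emph{The height of watermelons with wall},
J. Phys. A 45 (2012), 095003; arXiv:0802.2691.

\bibitem{Fisher} M.~E. Fisher, \emph{Walks, walls, wetting, and melting},
J. Stat. Phys. 34 (1984), 667--729.

\bibitem{Fulmek} M.~Fulmek, \emph{Asymptotics of the average height of
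$2$--watermelons with a wall}, preprint (2006), arXiv:math/0607163; journal
version in Electron. J. Combin. 14 (2007), \#R64.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and
hook length formulae}, Adv. Math. 58 (1985), 300--321.

\bibitem{Grabiner} D.~J. Grabiner, \emph{Random walk in an alcove of an affine
Weyl group, and non-colliding random walks on an interval}, J. Combin. Theory
Ser. A 97 (2002), 285--306; arXiv:math/0011218.

\bibitem{KIK} M.~Katori, M.~Izumi and N.~Kobayashi, \emph{Two Bessel bridges
conditioned never to collide, double Dirichlet series, and Jacobi theta
function}, J. Stat. Phys. 131 (2008), 1067--1083; arXiv:0711.1710.

\bibitem{KobIK} N.~Kobayashi, M.~Izumi and M.~Katori, \emph{Maximum
distributions of bridges of noncolliding Brownian paths}, Phys. Rev. E 78
(2008), 051102; arXiv:0808.3635.

\bibitem{KGV} C.~Krattenthaler, A.~J. Guttmann and X.~G. Viennot, \emph{Vicious
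walkers, friendly walkers and Young tableaux III: Between two walls}, J. Stat.
Phys. 110 (2003), 1069--1086; arXiv:cond-mat/0202276.

\bibitem{Lindstrom} B.~Lindstr\"om, \emph{On the vector representations of
induced matroids}, Bull. London Math. Soc. 5 (1973), 85--90.

\bibitem{SMCR} G.~Schehr, S.~N. Majumdar, A.~Comtet and J.~Randon-Furling,
\emph{Exact distribution of the maximal height of $p$ vicious walkers}, Phys.
Rev. Lett. 101 (2008), 150601; arXiv:0807.0522.

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
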